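\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\seff}{s_{\rm eff}}

\begin{document}

\title{Lifetime of a fast phase-modulated optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long non-interacting atoms in a rapidly phase-modulated 1D optical lattice follow the static lattice of Bessel-renormalized depth $\seff$. In lattice units, we prove that each Bloch band survives for a time $(16\omega/e^2|\seff|)^{\sqrt\omega}$, up to a factor $e^{o(\sqrt\omega)}$, at every large frequency $\omega$ and for any continuous waveform. This law is sharp, including its constant: for generic depth and almost every amplitude of a sinusoidal drive, there are arbitrarily large frequencies at which a condensate at rest leaves the ground band entirely on this time scale. The Bessel function thus controls the lifetime of the effective lattice as well as its depth. At its zeros, the exponent $\sqrt\omega$ increases to at least $(3/2-o(1))\sqrt\omega$.
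\end{abstract}
\maketitle

A rapidly driven quantum system behaves as a static one, but in general only for a limited time.

For lattice models with bounded local energies, this time is at least exponential in the frequency \cite{kuwahara,abanin}. These theorems do not cover a particle in the continuum, whose kinetic energy is unbounded. There, the high-frequency expansion \cite{rahav,goldman} has been justified order by order \cite{burgarth}, which gives times that grow as powers of the frequency. KAM methods reach infinite times for weak driving, but discard the resonant frequencies \cite{duclos}. The resonances appear as narrow avoided crossings \cite{hone}, which have been studied numerically for the quantum Kapitza pendulum \cite{weinberg}.

In an optical lattice, three regimes are distinguished by comparing the modulation frequency $\nu$ with the first interband frequency $\nu_0$. Below $\nu_0$, shaking modifies the tunneling rate \cite{eckardt}. Near $\nu_0$, it drives interband transitions \cite{strater}. For $\nu\gg\nu_0$, Cabrera-Guti\'errez \emph{et al.} showed that the depth is multiplied by a Bessel function, and used this to shift the lattice suddenly by half a period \cite{source}. Arnal \emph{et al.} then derived and observed the leading micromotion \cite{arnal}. Neither work determines how long this picture holds. However large $\nu$ is, some excited band lies about one drive quantum above the ground band.

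In this article, we obtain the lifetime of the renormalized lattice, with matching lower and upper bounds and without assuming a small modulation amplitude. The result is a driven counterpart of the Harrell--Avron--Simon asymptotics for the gaps of the static cosine lattice \cite{avron}, and a quantum counterpart of the exponentially small separatrix splitting of the forced pendulum \cite{delshams}.

We measure lengths in units of $d/2\pi$, with $d$ the lattice spacing, energies in units of $E_L=h^2/(2md^2)$ and times in units of $\hbar/E_L$. We set $\omega=h\nu/E_L$. Without interactions or external trap, the Hamiltonian is, up to a constant,
\begin{align}
H(t)&=p^2-\frac{s_0}{2}\cos[x+\varphi(\omega t)]=H_0+v(x,\omega t),\nonumber\\
H_0&=p^2+2g\cos x,\qquad g=-\seff/4 .
\end{align}
Here $\varphi(\theta)$ is continuous and $2\pi$-periodic, and $v$ has zero time average. We choose the origin of $x$ so that the time average $\langle e^{i\varphi}\rangle$ is real. Then $\seff=s_0\langle e^{i\varphi}\rangle$. For $\varphi=\alpha\sin\theta$ this is the law $\seff=s_0\mathcal J_0(\alpha)$ of Ref.~\cite{source}, where $\alpha=2\varphi_0$.

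Let $U(t)$ be the propagator, and let $G(x,\theta)$ be the primitive of $v$ in $\theta$ with zero time average. At quasimomentum $q\in[-1/2,1/2]$, $H_0$ has normalized Bloch states $u_j$ with energies $E_0\le E_1\le\dots$. The time scale of the problem is
\begin{equation}
\tau(\omega)=\left(\frac{16\,\omega}{e^2|\seff|}\right)^{\sqrt\omega},
\label{tau}
\end{equation}
in the following precise sense.

(A) \emph{Let $\seff\neq0$ and fix a band $b$. For all sufficiently large $\omega$ and every $q$, there are a real number $\cE=E_b+O(\omega^{-2})$ and a $2\pi$-periodic state $\Phi(\theta)=e^{-iG/\omega}u_b+O(\omega^{-2})$ such that, for all $t\ge0$,}
\begin{equation}
\|U(t)\Phi(0)-e^{-i\cE t}\Phi(\omega t)\|\le(1+t)\,\frac{e^{\omega^{0.46}}}{\tau(\omega)} .
\label{main}
\end{equation}
\emph{The estimates are uniform in $q$ and $\theta$.}

(B) \emph{If $\seff=0$, the same holds for $b=0$ and $|q|\le1/4$, with the right-hand side replaced by $(1+t)\,\omega^{-(3/2-o(1))\sqrt\omega}$.}

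(C) \emph{Let $q=0$. Fix $\seff\ne0$ such that $kE_0\notin\mathbb Z$ for $k=1,\dots,35$. Take $\varphi=\alpha\sin\theta$ and $s_0=\seff/\mathcal J_0(\alpha)$. For every real $\alpha$ outside a set of Hausdorff dimension zero, and every sufficiently large integer $N$, there are a frequency $\omega_N=N^2-E_0+O(1/N)$ and a rate $\gamma_N>0$ with}
\begin{equation}
\big|\ln[\gamma_N\tau(\omega_N)]\big|\le\omega_N^{0.46}
\label{rate}
\end{equation}
\emph{such that, at $\omega=\omega_N$ and for $0\le t\le\pi/\gamma_N$,}
\begin{equation}
|\langle u_0|U(t)|u_0\rangle|^2=\cos^2(\gamma_Nt)+O(1/N).
\label{rabi}
\end{equation}
\emph{Up to $O(1/N)$, the missing population has momenta $\pm Nh/d$.}

The condition on $E_0$ removes only a discrete set of depths, because $E_0$ decreases strictly with $|\seff|$. Since $0.46<1/2$, (A) and (C) determine both the $\sqrt\omega\ln\omega$ term and the $\sqrt\omega$ term in the logarithm of the worst-case lifetime. To this accuracy the drive enters only through $\seff$. Below, $C$ and $c$ are positive constants that may depend on $s_0$, $\varphi$ and $b$, but not on $\omega$ or $q$.

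Before proving these statements, we set up two tools, assuming $g\neq0$. The first is a bound on matrix elements between Bloch states.

We begin by grouping the states into levels. Let $\kappa_0\le\kappa_1\le\dots$ be the numbers $|n+q|$, $n\in\mathbb Z$. The min-max principle gives $|E_j-\kappa_j^2|\le2|g|$. Set $q_0=0$ if $|q|\le1/4$ and $q_0=1/2$ otherwise. Each $\kappa_j$ lies within $1/4$ of $n+q_0$ for one integer $n\ge0$, and each $n$ occurs at most twice. We call $n_j=\max(n,n_*)$ the level of $u_j$, where $n_*$ is a large integer depending only on $g$ and $b$. Then $n_b=n_*$, each level holds a bounded number of states, and
\begin{align}
E_j&\le(n_j+q_0+\tfrac13)^2,\nonumber\\
E_j&\ge(n_j+q_0-\tfrac13)^2\quad\text{if }n_j>n_* .
\label{levels}
\end{align}
With $Z_n=(2n)!/|g|^n$ and $\Delta=n_j-n_l\ge1$, we claim that
\begin{equation}
|\langle u_j|e^{\pm ix}|u_l\rangle|\le6C\Delta^2\,Z_{n_l}/Z_{n_j-1}.
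\label{element}
\end{equation}

The proof uses a hypervirial relation \cite{hirschfelder}. For a smooth periodic function $F(x)$ and $V=2g\cos x$, one has $[H_0,F]=-i\{p,F'\}$, and hence
\[
[H_0,[H_0,F]]=2V'F'+4VF''-2\{H_0,F''\}-F''''.
\]
For $F=e^{ikx}$, the elements $M_k=\langle u_j|e^{ikx}|u_l\rangle$ therefore obey
\begin{align}
D_kM_k&=-2gk\left[(2k+1)M_{k+1}+(2k-1)M_{k-1}\right],\nonumber\\
D_k&=(E_j-E_l-k^2)^2-4k^2E_l ,
\label{rec}
\end{align}
with $M_0=0$ and $|M_k|\le1$. The sequence $M_{-k}$ obeys the same relation, so it suffices to bound $M_1$.

Put $\mu=n_j+q_0-1/3$ and $\lambda=n_l+q_0+1/3$, so that $\mu-\lambda=\Delta-2/3$. For $1\le k<\Delta$, Eq.~(\ref{levels}) gives $D_k\ge2|g|k(2k+1)\,r_k$, where
\begin{align*}
r_k&=\frac{[(\mu-\lambda)^2-k^2]\,[(\mu+\lambda)^2-k^2]}{2|g|k(2k+1)}\\
&\ge\frac{(\Delta-k)(6n_*+\Delta-k)}{9|g|}.
\end{align*}
Thus $r_k\ge2$ and $\sum_k1/r_k\le C$. Equation (\ref{rec}) implies $|M_{k+1}|\ge r_k|M_k|-|M_{k-1}|$. By induction, $|M_{k+1}|\ge(r_k-1)|M_k|\ge|M_k|$, and so
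\[
1\ge|M_\Delta|\ge c\,|M_1|\prod_{k=1}^{\Delta-1}r_k .
\]
Over the same range of $k$, we have $\prod2k(2k+1)=(2\Delta-1)!$ and
\begin{align*}
\prod[(\mu-\lambda)^2-k^2]&=\frac{\prod_{i=1}^{2\Delta-1}(i-\frac23)}{\Delta-\frac23}\ge\frac{(2\Delta-1)!}{6\Delta^2},\\
\prod[(\mu+\lambda)^2-k^2]&\ge\frac{(2n_j-1)!}{(n_j+n_l)(2n_l)!}\ge\frac{(2n_j-2)!}{(2n_l)!}.
\end{align*}
This proves Eq.~(\ref{element}).

The second tool eliminates the non-resonant states. It is a Feshbach reduction \cite{feshbach} in the extended Floquet space \cite{sambe}, carried out with weights in the manner of Combes and Thomas \cite{combes}. The change of gauge $\psi=e^{-iG/\omega}\tilde\psi$ turns $H(t)$ exactly into $H_0+B(\omega t)$, with
\begin{equation}
B=B_1+B_2,\quad B_1=-\frac i\omega[H_0,G],\quad B_2=\frac{(\partial_xG)^2}{\omega^2}.
\label{B}
\end{equation}
The term $B_1$ has zero time average. We write $\cK=\cK_0+B$ with $\cK_0=-i\omega\partial_\theta+H_0$. These operators act on periodic states with norm $\|\chi\|^2=\int\|\chi(\theta)\|^2d\theta/2\pi$. The basis states $|j,m\rangle=u_je^{im\theta}$ have detunings $\delta_{jm}=E_j+m\omega-\cE$.

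Let $N$ be a large integer with $|\omega|/N^2$ close to 1, and let $\cE$ be bounded. For later use, we allow complex $\omega$ and $\cE$, and any $G=G_+(\theta)e^{ix}+G_-(\theta)e^{-ix}$ with bounded coefficients. Set $\eta=N^{-1/12}$ and $N_1=\lfloor(1-\eta)N\rfloor$. We define weights by $w_{n_*}=\rho_{n_*}=1$ and $w_n=\rho_nw_{n-1}$, where
\[
\rho_n=\begin{cases}e^{-\eta}Z_n/Z_{n-1},&n_*<n\le N_1,\\ \sqrt N,&n>N_1.\end{cases}
\]
For all $n>n_*$ we have $e\le\rho_n\le e^{-\eta}Z_n/Z_{n-1}\le Cn^2$. By Stirling's formula, if $|\sqrt\omega-N|\le1$, then $\ln Z_N=\ln\tau(\omega)+O(\ln N)$ and
\begin{equation}
\ln w_{N_1}=\ln\tau(\omega)+O(N^{11/12}\ln N).
\label{stirling}
\end{equation}

Let $W$ multiply $u_j$ by $w_{n_j}$. For either sign of $\Delta=n_j-n_l$,
\[
|\langle u_j|We^{\pm ix}W^{-1}|u_l\rangle|\le C\rho_{n_j}(1+|\Delta|)^2e^{-\eta|\Delta|}.
\]
This follows from Eq.~(\ref{element}) for $\Delta\ge1$, and from $\rho_n\ge e$ for $\Delta\le0$.

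In $B_1$, the commutator adds a factor $|E_j-E_l|\le Cn_j(1+|\Delta|)^2$. Once row $j$ of $WB_1W^{-1}$ is divided by $\rho_{n_j}n_j$, the sums of absolute values along rows and columns are at most $C\eta^{-5}N^{-2}$. By Schur's test, so is the norm. In $B_2$, an intermediate level $n$ contributes $\rho_n\le Cn_j^2(1+|n_j-n|)^2$. Once row $j$ of $WB_2W^{-1}$ is divided by $\rho_{n_j}n_j^2$, the same test applied to each factor bounds the norm by $C\eta^{-8}N^{-4}$. If $Y$ multiplies $u_j$ by $\rho_{n_j}n_j(1+n_j/N)$, these two bounds give
\begin{equation}
\|Y^{-1}WBW^{-1}\|\le C\eta^{-5}N^{-2}=CN^{-19/12}.
\label{weighted}
\end{equation}

Now let $\Pi$ project on the levels $n_j\le L$, where $N_1\le L\le6N$. Since $B_1=-\{p,\partial_xG\}/\omega$ and $\|p\Pi\|\le CN$, we have $\|B\Pi\|\le C/N$. We single out one or two basis states $|a\rangle$ in the range of $\Pi$, and let $Q$ project on the remaining ones. Suppose that these remaining states satisfy
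\begin{equation}
|\delta_{jm}|\ge c,\qquad|\delta_{jm}|\ge c\,\eta n_j^2\ \text{ if }n_j\le N_1 .
\label{nonres}
\end{equation}
Then $R=Q(\cK_0-\cE)^{-1}$ obeys $\|R\|\le C$ and $\|RY\|\le CN^{3/2}$, so that
\[
\|RB\Pi\|\le C/N,\qquad\|WRBW^{-1}\Pi\|\le CN^{-1/12}.
\]
The series $\chi_a=\sum_{k\ge0}(-RB)^k|a\rangle=|a\rangle+\xi_a$ thus converges, with $\|\xi_a\|\le C/N$ and $\|W\chi_a\|\le2w_{n_a}$. It solves $Q(\cK-\cE)\chi_a=0$, and therefore
\begin{equation}
(\cK-\cE)\chi_a=\delta_a|a\rangle+\sum_{a'}\Sigma_{a'a}|a'\rangle+f_a ,
\label{reduced}
\end{equation}
where $\Sigma_{a'a}=\langle a'|B|\chi_a\rangle$ and $f_a=(1-\Pi)B\chi_a$. The matrix $\Sigma$ is $O(1/N)$, holomorphic in the parameters, and Hermitian for a real drive and real $\omega$ and $\cE$. On the levels above $L$, $\|YW^{-1}\|\le CN/w_L$. Equation (\ref{weighted}) then gives
\begin{equation}
\|f_a\|\le w_{n_a}/w_L .
\label{residual}
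\end{equation}
Finally, the identity $-i\omega\partial_\theta\xi_a=-QB\chi_a-(H_0-\cE)\xi_a$ bounds $\partial_\theta\xi_a$, and hence
\begin{equation}
\sup_\theta\|\xi_a(\theta)\|\le C\left(\|\xi_a\|+N^{-2}\|B\chi_a\|\right).
\label{sup}
\end{equation}

To prove (A), we take $N=\lfloor\sqrt\omega\rfloor$, $L=N_1$ and the single state $|a\rangle=|b,0\rangle$, with $\cE$ in a small fixed disc around $E_b$. All gaps of the cosine lattice are open \cite{ince}, so $|\delta_{j0}|\ge cn_j^2$ for $j\neq b$, uniformly in $q$. For $m\ne0$,
\[
|\delta_{jm}|\ge N^2-(N_1+1)^2-C\ge c\,\eta N^2 .
\]
Condition (\ref{nonres}) therefore holds at every large frequency. By Cauchy's estimate, $\cE\mapsto E_b+\Sigma_{aa}(\cE)$ is a contraction on a smaller disc. Its fixed point is real, and at this point $(\cK-\cE)\chi_a=f_a$.

The function $e^{-i\cE t}\chi_a(\omega t)$ then solves the transformed Schr\"odinger equation up to a source of norm $\|f_a(\omega t)\|$. By unitarity, its distance from the exact solution with the same initial value is at most
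\[
\int_0^t\|f_a(\omega t')\|\,dt'\le(t+2\pi/\omega)\|f_a\|\le(1+t)/w_{N_1}.
\]
With $\Phi=e^{-iG/\omega}\chi_a$ and Eq.~(\ref{stirling}), this is Eq.~(\ref{main}), because $11/24<0.46$.

It remains to estimate the dressing. The vector $B_2|a\rangle$ is $O(\omega^{-2})$. The vector $B_1|a\rangle$ is $O(\omega^{-1})$ and has only components with $m\ne0$. Their detunings exceed $\omega/2$ unless $n_j>N/2$, where Eq.~(\ref{element}) makes the components smaller than any power of $1/\omega$. Hence $\|\xi_a\|\le2\|RB|a\rangle\|\le C\omega^{-2}$, $\|B\chi_a\|\le C/\omega$ and $\Sigma_{aa}=O(\omega^{-2})$. Equation (\ref{sup}) completes the proof of (A).

For (B), the Bloch states are the plane waves $e^{i(n+q)x}$, to which we assign the level $\max(|n|,1)$. The operator $B$ changes the level by at most two. We repeat the argument with $\eta=1/\ln N$, $w_1=1$ and $\rho_n=\eta^2N^2n$. The entries of $WB_1W^{-1}$ and $WB_2W^{-1}$ in a row of level $n$ are $O(\rho_nn/N^2)$ and $O(\rho_n^2/N^4)$, and both are $O(\eta^2n^2)$. Condition (\ref{nonres}) still holds for $b=0$ and $|q|\le1/4$, so $\|WRBW^{-1}\Pi\|\le C\eta$. It follows that $\|f_a\|\le CN^2/w_{N_1}$, where now
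\[
w_{N_1}=(\eta N)^{2N_1-2}N_1!=\omega^{(3/2-o(1))\sqrt\omega}.
\]
The rest of the proof is unchanged.

To prove (C), we must show that the many excitation paths, which interfere at finite amplitude, do not cancel further. We keep $g$ fixed and treat $\alpha$ as a complex variable in
\[
v=2g\left[\frac{\cos(x+\alpha\sin\theta)}{\mathcal J_0(\alpha)}-\cos x\right].
\]
Let $\Omega$ be a bounded simply connected domain containing $0$, whose closure contains no zero of $\mathcal J_0$. Countably many such domains cover all real $\alpha$ with $\mathcal J_0(\alpha)\ne0$. The estimates above are uniform on $\Omega$.

The operators $\cK_0$ and $B$ commute with $(x,\theta)\mapsto(-x,\theta+\pi)$. We work in the invariant sector where $u_j$ has parity $(-1)^m$. Each high level $n$ holds one even and one odd state. By perturbation theory within each parity, their energies are $n^2+O(1/n)$ and the odd state is $\pi^{-1/2}\sin nx+O(1/n)$. Let $u_{\rm e}$ be the odd state of level $N$, with energy $E_{\rm e}$. We take $L=6N$, $|1\rangle=|0,0\rangle$ and $|2\rangle=|{\rm e},-1\rangle$, and let
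\[
|\cE-E_0|\le\epsilon,\qquad|\omega-N^2+E_0|\le\epsilon ,
\]
with $\epsilon$ small and fixed.

For $n_j\le N_1$, condition (\ref{nonres}) holds as before. For $N_1<n_j\le6N$, the detuning is at least $cN^2$ in modulus if $m\ge0$ or $m\le-37$. In the other cases,
\[
\delta_{jm}=n_j^2+mN^2-(m+1)E_0+O(\epsilon+1/N).
\]
If $m=-1$, then $n_j\neq N$ and $|\delta_{jm}|\ge N$. If $-36\le m\le-2$, the assumption on $E_0$ gives $|\delta_{jm}|\ge c$. The reduction therefore applies.

We tune to exact resonance by solving
\[
\cE=E_0+\Sigma_{11},\qquad\omega=E_{\rm e}-E_0+\Sigma_{22}-\Sigma_{11}.
\]
This is again a contraction. Its solution $\cE_N(\alpha)$, $\omega_N(\alpha)$ is holomorphic on $\Omega$, is real for real $\alpha$, and cancels the diagonal terms in Eq.~(\ref{reduced}). Let $\Gamma_N(\alpha)$ be the corresponding value of $\Sigma_{21}$. At level $N$, $Y=2N^{3/2}$, so Eq.~(\ref{weighted}) gives
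\begin{equation}
|\Gamma_N(\alpha)|\le1/w_N\le1/w_{N_1}\qquad(\alpha\in\Omega).
\label{upper}
\end{equation}

Next we bound $\Gamma_N'(0)$ from below. At $\alpha=0$ we have $B=0$, $\Gamma_N=0$ and $\omega_N=E_{\rm e}-E_0$. Since $G=2g\alpha\sin x\cos\theta+O(\alpha^2)$, Eq.~(\ref{B}) gives $\Gamma_N'(0)=-gM_1$, where now $M_k=\langle u_{\rm e}|e^{ikx}|u_0\rangle$. The ground state $u_0$ is positive, and
\[
|M_N|\to\frac1{2\sqrt\pi}\int_0^{2\pi}u_0\,dx>0\qquad(N\to\infty).
\]
For $1\le k<N$, we have $|D_k|\le[(N+A)^2-k^2]^2$ with an integer $A\ge1$ independent of $N$. Put
\[
\bar r_k=\frac{[(N+A)^2-k^2]^2}{2|g|k(2k+1)}\ge\frac{(N-k)^2}{|g|}.
\]
By Eq.~(\ref{rec}), $\max(|M_k|,|M_{k-1}|)$ grows at most by a factor $1+\bar r_k$ from $k$ to $k+1$. As $\sum_k1/\bar r_k\le C$,
\[
|M_N|\le C|M_1|\frac{[(2N+A)!]^2}{|g|^{N-1}(2N-1)!}\le N^CZ_N|M_1| .
\]
Together with Eq.~(\ref{stirling}), this yields
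\begin{equation}
w_{N_1}|\Gamma_N'(0)|\ge e^{-\Lambda},\qquad\Lambda=CN^{11/12}\ln N .
\label{lower}
\end{equation}

A minimum-modulus argument of Cartan type \cite{levin} carries this bound to finite amplitudes. We map $\Omega$ conformally onto the disc $|\zeta|<1$, with $0\mapsto0$, and set $F=w_{N_1}\Gamma_N/\zeta$. Equation (\ref{upper}) and Schwarz's lemma give $|F|\le1$. Equation (\ref{lower}) gives $|F(0)|\ge e^{-C\Lambda}$.

Fix $\sigma<\sigma'<1$. By Jensen's formula, $F$ has at most $C\Lambda$ zeros $\zeta_i$ in $|\zeta|<\sigma'$. Dividing by their Blaschke factors for that disc leaves a zero-free function $F_1$ with $|F_1|\le1$ and $|F_1(0)|\ge|F(0)|$. Harnack's inequality gives $\ln|F_1|\ge-C\Lambda$ for $|\zeta|\le\sigma$. Each Blaschke factor has modulus at least $|\zeta-\zeta_i|/2$. Hence
\[
\ln|F(\zeta)|\ge-C\Lambda\ln^2N\qquad(|\zeta|\le\sigma),
\]
except in at most $C\Lambda$ discs of radius $e^{-\ln^2N}$.

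The series $\sum_N\Lambda\,e^{-\beta\ln^2N}$ converges for every $\beta>0$. The points lying in such discs for infinitely many $N$ therefore form a set of Hausdorff dimension zero. We remove these sets for countably many $\Omega$ and $\sigma$, together with $\alpha=0$ and the zeros of $\mathcal J_0$. For every remaining real $\alpha$, the rate $\gamma_N=|\Gamma_N(\alpha)|$ satisfies $\ln(\gamma_N\tau)=O(N^{11/12}\ln^3N)$. This proves Eq.~(\ref{rate}).

For such an amplitude, Eq.~(\ref{reduced}) reads
\begin{align*}
(\cK-\cE_N)\chi_1&=\Gamma_N|2\rangle+f_1,\\
(\cK-\cE_N)\chi_2&=\Gamma_N^*|1\rangle+f_2 .
\end{align*}
By Eq.~(\ref{residual}), $\|f_a\|\le w_N/w_{6N}=N^{-5N/2}$. This is below $\gamma_N/N$, since $\gamma_N\ge N^{-2N}e^{-CN}$. Moreover, $\chi_a-|a\rangle=O(1/N)$ uniformly in $\theta$, by Eq.~(\ref{sup}). Direct substitution shows that
\[
e^{-i\cE_Nt}\Big[\cos(\gamma_Nt)\chi_1-i\frac{\Gamma_N}{\gamma_N}\sin(\gamma_Nt)\chi_2\Big]_{\theta=\omega_Nt}
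\]
solves the transformed Schr\"odinger equation up to a source whose mean norm over each period is $O(\gamma_N/N)$. For $t\le\pi/\gamma_N$ the accumulated error is $O(1/N)$. The gauge factor is $1+O(N^{-2})$, so Eq.~(\ref{rabi}) follows, with the missing population in $u_{\rm e}$. This completes the proof of (C).

Because (A) is uniform in $q$, it extends to wave packets on the infinite line. Let $H_F$ have the Bloch states of $H_0$ in the bands $0,\dots,b$, with the energies $\cE$ constructed above. These are limits of fixed-point iterations, hence measurable in $q$. For a normalized packet $\Psi$ in those bands, summing over bands and integrating over $q$ gives
\begin{equation}
\|U(t)\Psi-e^{-iH_Ft}\Psi\|\le\frac C\omega+C(1+t)\frac{e^{\omega^{0.46}}}{\tau(\omega)} .
\end{equation}
The same bound holds from any starting time. Any fixed state is approximated in norm by such packets. Its band populations are therefore conserved up to $o(1)$ as $\omega\to\infty$, uniformly for $t\le\tau e^{-\omega^{0.47}}$. This applies in particular to the state left by the sudden sign reversal of $\seff$ in Ref.~\cite{source}, with the bands and the value of $\tau$ of the final lattice.

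In conclusion, the Bessel-renormalized lattice has the worst-case lifetime (\ref{tau}), up to a factor $e^{o(\sqrt\omega)}$. It is longer than any power of the frequency and shorter than any exponential. The lower bound holds at all large frequencies, and it is attained at narrow one-quantum resonances. Our results are asymptotic, and we have not tracked the constants needed for a numerical prediction at $\omega\simeq62$, the value used in Ref.~\cite{source}. They also leave out interactions, which open further heating channels \cite{reitter}. The prefactor of $\gamma_N$, and whether the exponent $3/2$ at the zeros of $\mathcal J_0$ is optimal, remain to be determined.

\end{document}
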